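\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand{\K}{\mathcal K}
\newcommand{\N}{\mathbb N}
\newcommand{\G}{\Gamma}
\newcommand{\BB}{\mathcal B}
\newcommand{\Lt}{\otimes^{\mathbf L}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\im}{im}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Embedding theorems and $\K_2$ algebras]{Embedding theorems for graded algebras and for $A_\infty$-structures associated to $\K_2$ algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Conner and Goetz asked how the $\K_2$ condition restricts the $A_\infty$-structure on a Yoneda algebra. We prove that every finitely generated Yoneda algebra, with any canonical $A_\infty$-structure, is a corner of the Yoneda algebra of a $\K_2$-algebra. Over a finite field or its algebraic closure, the Yoneda $A_\infty$-algebra of every finite-dimensional algebra generated in degree 1 embeds in that of a $\K_2$-algebra, even when it is not finitely generated. The main ingredient is a higher Higman embedding theorem over these fields: for each $m$, every finitely presented connected graded algebra is a subalgebra of a quadratic algebra which is Koszul through homological degree $m$.
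\end{abstract}

\maketitle

\section{Introduction}

Fix a field $K$. A \emph{$K$-algebra} will be a connected, $\N$-graded, locally finite-dimensional algebra over $K$, and all modules will be graded. We write $E(A)=\bigoplus E^{p,q}(A)$ for the Yoneda algebra $\Ext_A(K,K)$, with cohomological degree $p$ and internal degree $q$. We put $E^+(A)=\bigoplus_{p>0}E^p(A)$.

\begin{defn}[\cite{CS}]
A $K$-algebra $A$, finitely generated in degree 1, is a \emph{$\K_2$-algebra} if $E^1(A)$ and $E^2(A)$ generate the algebra $E(A)$.
\end{defn}

Koszul algebras, $N$-Koszul algebras and graded complete intersections are $\K_2$. Further examples, and nearby algebras which fail to be $\K_2$, appear in \cite{CoS} and \cite{CP}. General Yoneda algebras behave much worse. Roos \cite{Ro} found a finite-dimensional algebra whose Yoneda algebra is not finitely generated, and Anick \cite{An2} encoded Diophantine equations in the Betti numbers of finite-dimensional algebras.

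By Kadeishvili's theorem \cite{Ka}, $E(A)$ carries an $A_\infty$-structure $\{m_n\}$ in which $m_1=0$ and $m_2$ is the Yoneda product, and which is quasi-isomorphic to the cobar construction of $A$. Such a structure is called \emph{canonical}. We always take it to be strictly unital and to preserve internal degree. If $A$ is Koszul, then only $m_2$ is nonzero. If $A$ is $N$-Koszul, then only $m_2$ and $m_N$ are nonzero \cite{HL}. Conner and Goetz \cite{CG} raised the corresponding questions for $\K_2$-algebras.

\begin{itemize}
\item Which $A_\infty$-structures can occur when the algebra is $\K_2$?
\item Can the $\K_2$ property be recognized from the higher multiplications?
\end{itemize}

For each $n$ they found a $\K_2$-algebra with quadratic and cubic relations and a canonical structure in which $m_3,\dots,m_{n+3}$ are nonzero. They also found two algebras, exactly one of them $\K_2$, which are not told apart by the vanishing of higher multiplications. Our aim is to replace such examples by universality theorems.

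We say that $B$ \emph{covers} $A$ if there is a graded homomorphism $B\to A$ for which $E(A)\to E(B)$ is injective. For commutative local rings these are Levin's large homomorphisms \cite{Le}. We prove three theorems. The first holds over every field.

\begin{thm}\label{T1}
Let $A$ be a $K$-algebra generated in degree 1 such that $E(A)$ is finitely generated. There is a $\K_2$-algebra $B$ covering $A$ such that each canonical $A_\infty$-structure on $E(A)$ extends to a canonical structure on $E(B)$ in which $E^+(A)$ is a corner. That is, $E^+(B)=\bigoplus_{u,v\in S}E_{uv}$ for a finite set $S$, and
\begin{enumerate}
\item $m_n$ maps $E_{v_0v_1}\otimes\cdots\otimes E_{v_{n-1}v_n}$ to $E_{v_0v_n}$ and vanishes on all other tensor products of the summands,
\item $E^+(A)=E_{ee}$ as an $A_\infty$-algebra for some $e\in S$.
\end{enumerate}
\end{thm}

So as far as $A_\infty$-subalgebras are concerned, the $\K_2$ condition imposes nothing beyond finite generation. In particular, every truncation in internal degree of the Yoneda algebra of an algebra generated in degree 1 occurs (Corollary \ref{trunc}). No condition on canonical structures which passes to subalgebras, such as a pattern of vanishing, can characterize $\K_2$-algebras. The second theorem removes the hypothesis of finite generation for finite-dimensional algebras.

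\begin{thm}\label{T2}
Let $K$ be algebraic over a finite field, and let $A$ be a finite-dimensional $K$-algebra generated in degree 1. There is a $\K_2$-algebra $B$ covering $A$, and each canonical $A_\infty$-structure on $E(A)$ extends to a canonical structure on $E(B)$.
\end{thm}

Some hypothesis on $A$ is needed, because a subalgebra of a finitely generated Yoneda algebra vanishes above a line $q=cp$. Theorem \ref{T2} is deduced from the following result, which does not mention the $\K_2$ condition.

\begin{thm}\label{T3}
Let $K$ be algebraic over a finite field, let $A$ be a finitely presented $K$-algebra, and let $m\ge2$. Then $A$ is a graded subalgebra of a quadratic $K$-algebra $Q$ such that
$$E^{p,q}(Q)=0\qquad\text{for all } p\le m\text{ and all } q\ne p.$$
\end{thm}

The vanishing holds in all internal degrees, so $Q$ is of type $FP_m$ even when $E^3(A)$ is infinite-dimensional. Theorem \ref{T3} is thus a graded analogue, for higher finiteness properties, of Higman's embedding theorem \cite{Hi}. The closest earlier result we know is Backelin's theorem on Veronese subalgebras \cite{Ba}, whose method applies to algebras already of type $FP_m$. We do not know whether $Q$ can be chosen to be Koszul, nor whether Theorems \ref{T2} and \ref{T3} hold in characteristic zero.

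The paper is organized as follows. Section 2 collects three facts about minimal models. Theorem \ref{T1} is proved in Section 3. In Section 4 we use the Frobenius map to realize linear algebra over a finite field by complexes defined by finite automata. Section 5 turns such complexes into algebras and proves Theorem \ref{T3}. Theorem \ref{T2} is proved in Section 6.

\section{$A_\infty$-algebra Structures from Minimal Models}

In this section $K$ is arbitrary. For a finite set $S$, an \emph{$S$-algebra} is a locally finite $\N$-graded algebra $B$ with $B_0=K^S$. Its Yoneda algebra is $\Ext_B(B_0,B_0)$. Paths and Yoneda products are written from left to right.

A \emph{minimal model} of $B$ is a quasi-isomorphism $(T_{B_0}(W),d)\to B$, where $W$ lies in homological degrees $\ge0$ and positive internal degrees, and $d$ is decomposable. Then $W_{p-1}\cong\Tor_p^B(B_0,B_0)$. The duals of the components of $d$ form a canonical structure on $E^+(B)$, and every canonical structure arises in this way (see \cite{LPWZ}, \cite{Ta}).

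\begin{lemma}\label{glue}
Let $B$ be an $S$-algebra with minimal model $T_{B_0}(W)$. Then $T_K(W)$, with the same formulas for $d$, is a minimal model of a $K$-algebra $B^\circ$. Hence $E^+(B^\circ)=E^+(B)$ as $A_\infty$-algebras, with all operations zero on non-composable strings.
\end{lemma}

\begin{proof}
Cut each word into maximal composable segments. This writes $T_K(W)_+$ as a direct sum of tensor products of the complexes $e_uT_{B_0}(W)_+e_v$. By the K\"unneth formula its homology lies in degree 0.
\end{proof}

\begin{lemma}\label{strict}
Let $B\to A$ be a homomorphism from an $S$-algebra to a $K$-algebra such that $E^+(A)\to E^+(B)$ is injective. Then every canonical structure on $E^+(A)$ is the restriction of one on $E^+(B)$.
\end{lemma}

\begin{proof}
Let $T(W_A)$ be the model defining the given structure, and let $e\in B_0$ be the primitive idempotent which maps to 1. Lift the homomorphism to a map $g:T_{B_0}(W)\to T(W_A)$. It is onto on indecomposables, hence onto. Lift $W_A$ to a subspace $W'$ of $eT_{B_0}(W)e$, and complete $W'$ to a space of free generators. After subtracting elements of $T(W')_+$ we may assume the additional generators lie in $\ker g$. Now $g$ is induced by a linear projection of generators, so its dual is a strict inclusion of $A_\infty$-algebras.
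\end{proof}

The last lemma is an instance of Anick's theory of strongly free sets \cite{An1}.

\begin{lemma}\label{spell}
Let $C\to A$ be a homomorphism of $K$-algebras, with $C$ finitely generated and $A$ generated in degree 1. It factors through a $K$-algebra $\widehat C$, finitely generated in degree 1, such that $E^p(\widehat C)\to E^p(C)$ is bijective for $p\ge2$.
\end{lemma}

\begin{proof}
Let $T(W)$ be a minimal model of $C$ and let $\{c_i\}$ be a homogeneous basis of $W_0$. Write the image of $c_i$ in $A$ as a nonempty sum of products of elements of $A_1$. Replace every occurrence of a factor by its own new letter, obtaining a polynomial $p_i$. Let $\mathcal F$ be the free algebra on these letters and $W_{>0}$, with differential obtained by substituting $p_i$ for $c_i$.

Choose a monomial $\mu_i$ of each $p_i$, and let $N$ be the span of the nonempty words in the new letters which contain no $\mu_i$. The $\mu_i$ do not overlap, and their letters occur in no other monomial of any $p_j$. Therefore $\mathcal F_+$ is, as a complex, the direct sum of the alternating tensor products of $N$ and $T(W)_+$. So $\mathcal F$ is a minimal model of $\widehat C=H_0(\mathcal F)$. The letters define a map $\widehat C\to A$, and $T(W)\to\mathcal F$ is the identity on $W_{>0}$.
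\end{proof}

\section{The Algebra $B$}

In this section we prove Theorem \ref{T1}. We adjoin vertices to $A$ so that each generator of $E(A)$ factors through them as a product of classes of degrees 1 and 2. Modules are right modules, and $\Ext$ denotes the sum over all bidegrees.

Let $A$ be as in Theorem \ref{T1}, and let $F_\bullet\to K$ be the minimal resolution. Each $F_i$ has finite rank. Let $\Omega^i\subset F_{i-1}$ be the $i$th syzygy. A nonzero class $\theta\in E^{n,q}(A)$ with $n\ge3$ is a surjection $\Omega^n\to K(-q)$, and $q\ge n$. Put $\overline X=\Omega^2/\Omega^2_{>q}$ and $\widetilde A_+=F_1/\Omega^2_{>q}$. Dividing the resolution of $\Omega^2$ by its part of degree $>q$ and pushing out along $\theta$, we obtain exact sequences
\begin{equation}\label{splice}
\begin{gathered}
0\to K(-q)\to X_{n-1}\to\cdots\to X_2\to\overline X\to0,\\
0\to\overline X\to\widetilde A_+\to A\to K\to0.
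\end{gathered}
\end{equation}
Their splice represents $\pm\theta$. Each $X_i$ is finite-dimensional and lies in degrees $\ge i$.

Let $\Lambda$ be the path algebra of $2\to3\to\cdots\to n-1$ modulo the paths of length 2. Let $\Pi$ be the path algebra of $0\to1\to\cdots\to q$. The algebra $\G=\Lambda\otimes\Pi$ is Koszul. We write $S_v$ for the simple module at a vertex $v$. Define a $\G$-$A$-bimodule $U$ by
$$U_{i,j}=(X_i)_{\ge i+j}(i+j-1),$$
with the single exception $U_{n-1,0}=(X_{n-1}/K(-q))(n-2)$. The arrows of $\Lambda$ act by the differentials $U_{i+1,j}\to U_{i,j}$, and those of $\Pi$ by the maps $U_{i,j+1}\to U_{i,j}$ induced by inclusion. As a left module, $U$ is generated in degree 1.

Let $L=(S_2\otimes e_0\Pi)(-1)$. This $\G$-module has a linear resolution with terms $e_{(i,0)}\G(1-i)$ for $2\le i\le n-1$. Therefore
\begin{equation}\label{LU}
L\Lt_\G U=\bigl(X_{n-1}/K(-q)\to X_{n-2}\to\cdots\to X_2\bigr)\simeq\overline X.
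\end{equation}

Now carry out this construction for each member $\theta$ of degree $\ge3$ of a finite bihomogeneous generating set of $E(A)$. We keep the notation $\G$ for the product of the resulting algebras. Likewise $U$, $L$ and $\overline X$ denote the direct sums, and $\widetilde A_+$ denotes the fibre product over $A_+$.

Make $\widetilde A=K\oplus\widetilde A_+$ into an algebra by setting $xy=x\bar y$ for $x,y\in\widetilde A_+$, where $\bar y$ is the image of $y$ in $A_+$. Define
$$B=\begin{pmatrix}\widetilde A&L\\ U&\G\end{pmatrix}.$$
Here $\widetilde A$ acts on $U$ through $A$ and on $L$ through $K$. The product $L\otimes_\G U\to\overline X\subset\widetilde A$ is given by \eqref{LU}, and $UL=0$. Then $B$ is an $S$-algebra generated in degrees 0 and 1. Let $e$ be the idempotent of the upper left corner and put $f=1-e$. Both $A$ and $\G$ are quotients of $B$, and we regard their modules as $B$-modules. In particular $K$ denotes the simple module at $e$.

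For a finite-dimensional $\G$-module $Y$ there is a natural triangle
\begin{equation}\label{tri}
Y\Lt_\G U\to Y\Lt_\G fB\to Y\xrightarrow{\partial_Y}(Y\Lt_\G U)[1].
\end{equation}
Let $\tau:K\to L[1]$ be the class of $0\to L\to eB/\widetilde A_+\to K\to0$. Part (1) of the next lemma reflects the fact that $BfB$ is a stratifying ideal in the sense of \cite{CPS}.

\begin{lemma}\label{ext}
Let $Y$ and $Y'$ be finite-dimensional $\G$-modules, and let $Z$ be a bounded complex of finite-dimensional $A$-modules.
\begin{enumerate}
\item The map $\Ext_A(Z,K)\to\Ext_B(Z,K)$ is bijective.
\item Composition with $\partial_Y$ gives $\Ext_A((Y\Lt_\G U)[1],K)\cong\Ext_B(Y,K)$.
\item The map $\Ext_A(Z,K)\otimes\Ext_\G(L,Y)\to\Ext_B(Z,Y)$ sending $\alpha\otimes\gamma$ to $\alpha\tau\gamma$ is bijective.
\item $\Ext_B(Y,Y')$ is spanned by $\Ext_\G(Y,Y')$ and $\Ext_B(Y,K)\cdot\Ext_B(K,Y')$.
\end{enumerate}
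\end{lemma}

\begin{proof}
Let $I=\overline X\oplus L$, so that $0\to I\to eB\to A\to0$ is exact. By \eqref{LU}, $I\simeq L\Lt_\G fB$. Hence $\Ext_B(I,K)=0$ and $\Ext_B(I,Y)=\Ext_\G(L,Y)$. The composite of $A\to K$ with $\tau$ is the map $A\to I[1]\to L[1]$. So (1) and (3) hold with $A$ in place of $Z$. They follow for $Z$ by taking a resolution by free modules of finite rank.

For (2), the second term of \eqref{tri} has no nonzero maps to shifts of $K$, and (1) applies. For (4), the same triangle shows that every class in $\Ext_B(Y,Y')$ differs from a class in $\Ext_\G(Y,Y')$ by one which factors through $\partial_Y$. Now apply (3).
\end{proof}

\begin{lemma}\label{factor}
Each of the chosen generators $\theta$ lies in the subalgebra of $E(B)$ generated by $E^{\le2}(B)$.
\end{lemma}

\begin{proof}
Consider the exact sequence
$$0\to\overline X\to eB_+\to A_+\oplus L\to0.$$
The two components of its class are the class of $\widetilde A_+$ and $\partial_L$. Their pullbacks to $eB_+$ add up to zero. Composing with $K\to eB_+[1]$, we find that $\tau\partial_L$ is, up to sign, the class of the second sequence in \eqref{splice}.

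Work in the factor of $\G$ belonging to $\theta$, and suppress internal shifts. Let $v=(n-1,0)$, and let $\gamma:L\to S_v[n-3]$ be the class dual to the last term of the resolution of $L$. There is an evident map
$$S_v\Lt_\G U=\cone(U_{n-1,1}\to U_{n-1,0})\longrightarrow\cone(X_{n-1}\to X_{n-1}/K)\simeq K[1].$$
By Lemma \ref{ext}(2) it defines a class $\zeta\in\Ext^2_B(S_v,K)$. The map $\gamma\Lt U$ projects the complex \eqref{LU} onto its leftmost term and includes that term in the first cone. So its composite with the displayed map is, up to sign, the class of the first sequence in \eqref{splice}. Naturality of $\partial$ gives
$$\tau\gamma\zeta=\pm\theta.$$
Since $L$ has a linear resolution over the Koszul algebra $\G$, the class $\tau\gamma$ lies in the subalgebra generated by $E^1(B)$.
\end{proof}

\begin{lemma}\label{new}
As an $E(\G)$-$E(A)$-bimodule, $\bigoplus_v\Ext_B(S_v,K)$ is generated in cohomological degrees 1 and 2, where $v$ runs over the vertices of $\G$.
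\end{lemma}

\begin{proof}
We may consider one factor of $\G$ at a time. Let $C_j$ be the cone of $U_{\bullet,j+1}(-1)\to U_{\bullet,j}$, which is a complex of $\Lambda$-$A$-bimodules. Then $S_{(i,j)}\Lt_\G U=S_i\Lt_\Lambda C_j$.

For $j>0$, the complex $C_j$ is quasi-isomorphic to the degree 1 part of $U_{\bullet,j}$, a semisimple bimodule. The complex $C_0$ is quasi-isomorphic to the cone of the map from $K(-q)$ to $\bigoplus_iX_i/(X_i)_{>i}$, suitably regraded. This map is zero because $q\ge n$. Thus each $C_j$ is a direct sum of one-dimensional bimodules placed in homological degree 0 or 1.

It follows that $\bigoplus_i\Ext_A(S_i\Lt_\Lambda C_j,K)$ is a projective $E(\Lambda)$-$E(A)$-bimodule generated in degrees 0 and 1. Lemma \ref{ext}(2) is natural in $Y$ and raises degrees by one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $\mathcal G$ be the subalgebra generated by $E^{\le2}(B)$. It contains $E(\G)$ and each $\tau\Ext_\G(L,S_v)$, because $\G$ is Koszul and $L$ has a linear resolution. It contains $\Ext_B(K,K)=E(A)$ by Lemmas \ref{ext}(1) and \ref{factor}. It then contains $\Ext_B(S_v,K)$ by Lemma \ref{new}, and the remaining components by Lemma \ref{ext}(3) and (4). So $\mathcal G=E(B)$.

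By Lemma \ref{strict}, a given canonical structure on $E^+(A)=eE^+(B)e$ extends to $E^+(B)$. The algebra $B^\circ$ of Lemma \ref{glue} has all the required properties.
\end{proof}

\begin{cor}\label{trunc}
Let $A$ be any $K$-algebra generated in degree 1, fix a canonical structure on $E(A)$, and let $N\in\N$. Then $E(A)/E^{*,>N}(A)$ is an $A_\infty$-subalgebra of a canonical structure on the Yoneda algebra of a $\K_2$-algebra.
\end{cor}

\begin{proof}
Let $A'$ be the matrix algebra $(A_{j-i})_{0\le i,j\le N}$. The same construction applied to a minimal model of $A$ gives a minimal model of $A'$. So $E(A')$ is the finite-dimensional $A_\infty$-algebra of matrices $(E^{*,j-i}(A))$. The truncation of $E^+(A)$ is the subalgebra of strictly upper triangular matrices which are constant along diagonals. Apply Lemma \ref{glue} and Theorem \ref{T1}.
\end{proof}

\section{Regular Complexes over a Finite Field}

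In this section $K$ is finite, with $\kappa$ elements. We show that maps obtained by linear algebra can be realized by chain maps whose matrices are recognized by finite automata.

A \emph{family} is a regular language $S$ of nonempty words over a finite alphabet. Let $S_n$ be the set of its words of length $n$, and grade the vector space $KS$ by length. The product $S\times T$ of two families consists of the pairs of words \emph{of equal length}, regarded as words over the product alphabet.

A function $S\to K$ is \emph{regular} if its fibres are regular languages. Sums and products of regular functions are regular. If $h$ is regular on $S\times T$, then $s\mapsto\sum_th(s,t)$ is regular. Indeed, an automaton reading $s$ can record, modulo the characteristic, how many words $t$ lead to each state of an automaton for $h$.

A degree 0 linear map $KS\to KT$ is \emph{regular} if its matrix is. Regular maps are closed under composition, direct sums and degreewise tensor products. They are also closed under degreewise symmetric powers, for which we use lexicographically sorted tuples as a basis. If $W$ is a finite-dimensional $\N$-graded space, then $W\otimes KS$ is again the span of a family: we record a basis vector of $W$ of degree $d>0$ by appending $d$ copies of a new letter.

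\begin{defn}
A function $h:S\to K$ is \emph{computable} if
$$h(s)=\beta_s\sigma_s^{-1}\alpha_s\qquad(s\in S_n),$$
where $\beta_s$ is a row, $\sigma_s$ an invertible matrix and $\alpha_s$ a column, all indexed by $W_n$ for some family $W$, and their entries are regular functions of $s$ and the indices. A linear map is computable if its matrix is. A subset is computable if its indicator function is.
\end{defn}

The next two lemmas adapt to this setting the fact that linear algebra modulo a prime can be done in logspace counting classes \cite{BDHM}.

\begin{lemma}\label{closure}
Regular functions are computable. Computable functions and matrices depending on a parameter are closed under the following operations:
\begin{enumerate}
\item sums, products, and summation over a variable,
\item inversion of invertible matrices,
\item products $\prod_{t\in T_n}M_{s,t}$, taken in lexicographic order.
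\end{enumerate}
The fibres of a computable function are computable. Computable subsets are closed under Boolean operations and quantification over a variable.
\end{lemma}

\begin{proof}
For a regular function use $1\times1$ matrices. For (1), use direct sums and tensor products of the matrices $\sigma_s$. In the same way a computable matrix can be written as $M=\beta\sigma^{-1}\alpha$ with regular matrices $\alpha,\beta,\sigma$. If $M$ is invertible, then $-M^{-1}$ is a block of the inverse of $\left(\begin{smallmatrix}\sigma&\alpha\\ \beta&0\end{smallmatrix}\right)$. This proves (2). The product in (3) is a block of the inverse of a unipotent block bidiagonal matrix, and the lexicographic successor relation is regular.

The indicator of $h=\lambda$ is $1-(h-\lambda)^{\kappa-1}$. A universal quantifier is a product of indicators.
\end{proof}

\begin{lemma}\label{linalg}
If $M_s$ is a computable matrix and $b_s$ a computable column, then $\{s\mid b_s\in\im M_s\}$ is computable. Consequently, for a regular map $d:KS\to KT$:
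\begin{enumerate}
\item some computable subset of $T$ is a basis of the cokernel of $d$,
\item if computable vectors $g(y)$, indexed by a computable set, form a basis of the cokernel, then the coordinate map on $KT$ is computable.
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to show that equality of ranks is a computable condition. Replace a matrix $M$ by $\left(\begin{smallmatrix}0&M\\M^T&0\end{smallmatrix}\right)$ and pad with zeros. We may then assume $M$ is symmetric and indexed by the $n$-digit numbers in some base $c\ge2$.

Put $Y=\operatorname{diag}(1,u,\dots,u^{c^n-1})M$. Mulmuley \cite{Mu} proved that, over any field, the rank of $M$ equals the degree in $t$ of $\det(1-tY)\in K[u,t]$. We may compute this polynomial modulo $u^{c^{3n}}$ and $t^{c^{3n}}$. Exponents are then triples of words of length $n$, and their addition is regular. So matrices over this quotient ring with computable coefficients act as computable matrices over $K$. Following Chistov \cite{Ch}, Cramer's rule gives
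$$\det(1-tY)^{-1}=\prod_i\bigl((1-tY_{\le i})^{-1}\bigr)_{ii},$$
where $Y_{\le i}$ is the leading principal submatrix. By Lemma \ref{closure} the coefficients of the determinant are computable. Equality of degrees is a quantified statement about these coefficients.

For (1), take the words which do not lie in the span of $\im d$ and the lexicographically smaller words. For (2), the $y$-coordinate of $x$ equals $\lambda$ exactly when $x-\lambda g(y)$ lies in the span of $\im d$ and the other $g(y')$.
\end{proof}

A \emph{regular complex} is a complex $C_0\leftarrow C_1\leftarrow\cdots$ of spans of families whose differentials are regular. A regular map into the boundaries of such a complex need not lift to a regular map. The following lemma repairs this, by a universal polynomial formula, after a quasi-isomorphism. Part (2) is the mechanism by which Frobenius annihilates the higher homotopy groups of a simplicial commutative ring (compare \cite[\S11]{BS}).

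For a non-negative complex $Y$ of vector spaces, let $DY$ be the simplicial vector space given by the Dold--Kan correspondence. Let $\Sigma(Y)$ be the unnormalized chain complex of $\Sym^\kappa DY$. The map $v\mapsto v^\kappa$ is $K$-linear and natural, so it defines a chain map $\Phi:Y\to\Sigma(Y)$.

\begin{lemma}\label{frob}
Suppose $Y\simeq K$, and let $z\in Y_j$ be a boundary.
\begin{enumerate}
\item If $j=0$, then $\psi_z(v)=v^\kappa-z^{\kappa-1}v$ defines a quasi-isomorphism $Y\to\Sigma(Y)$, and $\psi_z(z)=0$.
\item If $j>0$, then $\psi_z=\Phi$ is a quasi-isomorphism and $\psi_z(z)=d\,h_j(z)$. Here $h_j$ is a form of degree $\kappa$ in the degeneracies of $z$, depending only on $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\epsilon\in Y_0$ generate $H_0(Y)$. The resulting map $K\to DY$ is a simplicial homotopy equivalence. Hence $\Sigma(Y)\simeq K$, with $H_0(\Sigma(Y))=\Sym^\kappa H_0(Y)$ generated by $\epsilon^\kappa$. Thus $\Phi$ is a quasi-isomorphism.

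In (1), multiplication by the iterated degeneracies of $z^{\kappa-1}$ is a simplicial map. It is zero on homology because $z$ is a boundary and $\kappa\ge2$. Clearly $\psi_z(z)=0$.

For (2), it suffices by naturality to show that $H_j(\Sigma(K[j]))=0$. The simplicial space $DK[j]$ vanishes below degree $j$. So the surjection $(DK[j])^{\otimes\kappa}\to\Sym^\kappa DK[j]$ is onto on $H_j$. By the Eilenberg--Zilber theorem its source has homology only in degree $\kappa j>j$.
\end{proof}

A subcomplex of a regular complex is a \emph{coordinate subcomplex} if it is spanned by subfamilies of the given bases.

\begin{prop}\label{key}
Let $C$ be a bounded regular complex, let $T'$ be a computable subset of a family $T$, and let $\varphi:C_0\to KT'$ be computable with $\varphi d=0$. For each $r\in\N$ there is a bounded regular complex $Y$ such that
\begin{enumerate}
\item $C$ is a coordinate subcomplex of $Y$,
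\item $\varphi$ extends to a computable map $\varepsilon:Y_0\to KT'$ inducing $H_0(Y)\cong KT'$,
\item $H_j(Y)=0$ for $1\le j\le r$.
\end{enumerate}
\end{prop}

\begin{proof}
First suppose $T'=T$. We construct a regular complex $Y=\bigoplus_{y\in T}Y^y$, with $Y^y$ in the internal degree of $y$, and basis vectors $\epsilon_y\in Y_0^y$ giving quasi-isomorphisms $K\to Y^y$. We also construct a regular chain map $g:C\to Y$ inducing $\varphi$. Below, $x$ and $y$ always have the same length.

For a basis word $x$ of $C_0$, write the $y$-coordinate of $\varphi(x)$ as $\beta_{xy}\sigma_{xy}^{-1}\alpha_{xy}$, where $\sigma_{xy}$ acts on a space $W_{xy}$. Begin with the two-term complexes
$$Y^y:\quad\bigoplus_xW_{xy}\longrightarrow K\epsilon_y\oplus\bigoplus_xW_{xy},\qquad w\mapsto\sigma_{xy}w-\beta_{xy}(w)\epsilon_y.$$
Put $g_0(x)=\sum_y\alpha_{xy}$. This map is regular, and its homology class is $\varphi(x)$.

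Suppose $g$ has been defined through degree $j$. For a basis word $x$ of $C_{j+1}$, let $z_{xy}$ be the $y$-component of $g_j(dx)$. It is a cycle in $Y^y$. It is a boundary, since $Y^y\simeq K$ if $j>0$ and since $\varphi d=0$ if $j=0$. For every $x$, glue to $Y^y$ the mapping cylinder of $\psi_{z_{xy}}$. That is, replace $Y^y$ by
$$Y^y\oplus\bigoplus_x\bigl(Y^y[1]\oplus\Sigma(Y^y)\bigr)_x,\qquad d(v[1]_x)=v-\psi_{z_{xy}}(v)_x-(dv)[1]_x.$$
The quotient by $Y^y$ is a sum of acyclic cones, so the homology is unchanged. With $h_0=0$, set
$$g_{j+1}(x)=\sum_y\bigl(z_{xy}[1]_x+h_j(z_{xy})_x\bigr).$$
Lemma \ref{frob} gives $dg_{j+1}=g_jd$. In each homological degree the new matrices are obtained from regular matrices by finitely many sums, compositions, degreewise tensor products and symmetric powers. Hence they are regular.

After finitely many steps $g$ is defined on all of $C$. Discard the terms of $Y$ above a sufficiently large degree, and replace $Y$ by the mapping cylinder of $g$. The map $\varepsilon$ is computable by Lemma \ref{linalg}(2).

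For general $T'$ we use induction on $r$. If $r=0$, let $C'=KT$, with its projection onto $K(T\setminus T')$. If $r>0$, let $C'$ be the complex provided by the proposition for the zero complex, the subset $T\setminus T'$ and the integer $r-1$. Apply the first case to $C\oplus C'\to KT$, obtaining $Y$. The long exact sequence in homology shows that $Y/C'$ has the required properties.
\end{proof}

\section{Embedding Finitely Presented Algebras}

In this section we prove Theorem \ref{T3}. Until its proof, $K$ is finite. Modules are left modules.

Call a complex \emph{$n$-finite} if it is quasi-isomorphic to a non-negative complex of graded projective modules which are finitely generated in homological degrees $\le n$. We allow $n=\infty$. An extension of $n$-finite complexes is $n$-finite. So is the cone of a map from an $(n-1)$-finite complex to an $n$-finite one. A $K$-algebra has \emph{type $FP_n$} if its trivial module is $n$-finite. Type $FP_2$ is the same as finite presentation.

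Let $A$ have type $FP_m$, where $m\ge2$. We will embed $A$ in an algebra of type $FP_{m+1}$. Choose $w\ge1$ such that $\Tor^A_p(K,K)$ lies in degrees $\le w$ for all $p\le m$.

\begin{lemma}\label{P}
There are a complex $P$ with terms $A\otimes KS^j$ for $0\le j\le r$, where the $S^j$ are families, and a chain map $\pi:P\to A_+$ such that
\begin{enumerate}
\item the differentials are induced by regular maps $KS^j\to A_{\le w}\otimes KS^{j-1}$,
\item $\cone(\pi)$ is $m$-finite.
\end{enumerate}
\end{lemma}

\begin{proof}
Spell each generator of $A$ of degree $d$ with $d$ letters. The nonempty monomials then form a family $T$. The ideal of relations is the image of the regular map $(u,\rho,v)\mapsto u\rho v$, where $\rho$ runs over a finite set of defining relations. By Lemma \ref{linalg}, $A_+=KT'$ for a computable subset $T'$, and each multiplication $A_d\otimes KT\to KT'$ is computable.

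Let $\BB$ be the reduced bar construction of $A$, and let $\BB_d$ be its component of internal degree $d$. This is a finite-dimensional complex. We construct bounded regular complexes
$$Y(0)\subset Y(1)\subset\cdots\subset Y(w),$$
each a coordinate subcomplex of the next. They will have compatible computable maps $\varepsilon:Y(i)\to A_+$ which are isomorphisms on homology in degrees $\le m$. At the same time we define regular differentials on
$$M(i)=\bigoplus_{d=0}^i\BB_d\otimes Y(i-d)=Y(i)\oplus M^+(i).$$
With the usual Koszul signs, these have the form
\begin{equation}\label{diff}
d(b\otimes y)=db\otimes y\pm b\otimes dy+\sum\pm\,b'\otimes\nu(b''\otimes y).
\end{equation}
The sum runs over the deconcatenations $b=b'b''$ with $b''$ nonempty. The map $\nu:M^+(i)\to Y(i)$ has degree $-1$ and extends the corresponding map for $i-1$. We also require that $1\otimes\varepsilon$ be a chain map from $M(i)$ to the bar complex $\BB\otimes A_+$.

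Obtain $Y(0)$ from Proposition \ref{key} with $C=0$. Suppose the construction is complete for $i-1$. The terms of \eqref{diff} with $b'$ nonempty are already defined on $M^+(i)$. They make $M^+(i)$ a complex: the square of a coderivation is determined by its cogenerating component, and the values of that component which occur here vanish by induction. Form the pushout $C$ of
$$M^+(i)[-1]\longleftarrow M^+(i-1)[-1]\xrightarrow{\ \nu\ }Y(i-1).$$
The left arrow is a coordinate inclusion, so $C$ is a bounded regular complex in degrees $\ge0$. The map $\varepsilon$ on $Y(i-1)$ and the chain map
$$M^+(i)[-1]\xrightarrow{1\otimes\varepsilon}(\BB_{>0}\otimes A_+)[-1]\longrightarrow A_+,$$
whose second arrow comes from the bar differential, agree on $M^+(i-1)[-1]$. They define a computable chain map $C\to A_+$. Proposition \ref{key} embeds $C$ in a complex $Y(i)$, and this defines $\nu$.

Deconcatenation makes $M(w)$ a differential graded $\BB$-comodule. Let $P=A\otimes M(w)$ be the twisted tensor product. It satisfies (1), and it maps to the bar resolution $A\otimes\BB\otimes A_+$ of $A_+$.

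Filter the map $M(w)\to\BB\otimes A_+$ by the internal degree $d$ of the first factor. For $d\le w$ the graded piece of its cone is $\BB_d\otimes\cone(\varepsilon)$. For $d>w$ it is $\BB_d\otimes A_+$. Neither has homology in degrees $\le m$. So the minimal free resolution of $\cone(\pi)$ vanishes in these degrees, which proves (2).
\end{proof}

Next we use the automata to express $P$ in terms of finitely many generators.

\begin{lemma}\label{D}
There are a locally finite $\N$-graded algebra $D$, a $D$-module $U$ in positive degrees, and an $\N$-graded $A$-$D$-bimodule $M$, both locally finite, such that
\begin{enumerate}
\item $U$ and all finite-dimensional $D$-modules are $\infty$-finite,
\item $M\Lt_DY$ is $\infty$-finite over $A$ if $Y$ is finite-dimensional,
\item $M\Lt_DU$ is quasi-isomorphic to a subcomplex $P'$ of $P$ such that $P/P'$ consists of free modules of finite rank.
\end{enumerate}
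\end{lemma}

\begin{proof}
Let $F$ be the free algebra on all the letters in use, acting on itself by left multiplication. Call a homogeneous operator on $F$ \emph{finite-state} if it lies in a finite-dimensional graded space $G$ of operators with $GF\subset FG$. Such operators are closed under composition.

A regular operator $g$ is finite-state. Indeed, for a letter $x$ we have $gx=\sum_{x'}x'g^{x',x}$, where $g^{x',x}(v,u)=g(x'v,xu)$, and regularity says that only finitely many operators arise by iterating this rule. Deletion of a fixed suffix $s$ is also finite-state. For this, adjoin the operators which send one suffix of $s$ to 1 and all other words to 0.

Write the differential of $P$ as $\sum_aa\otimes g_{j,a}$, where $a$ runs over a homogeneous basis of $A_{\le w}$. Extend each $g_{j,a}$ by zero to $F$. By the preceding paragraph the $g_{j,a}$ lie in a finite-dimensional space $G_j$ with $G_jF\subset FG_j$, whose elements lower length by at most $w$.

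Let $V=\bigoplus_{j=0}^rF(jw)$, with $F$ acting diagonally. Let $G_j$ act from the $j$th summand to the $(j-1)$st, so that it has non-negative degrees. Let $e_j$ be the projection onto $KS^j$ in the $j$th summand. The projections onto the left quotients of the languages $S^j$ generate a finite-dimensional commutative unital algebra $H_0$ with $H_0F\subset FH_0$. The algebra $H$ generated by $H_0$ and the $G_j$ is finite-dimensional, since any product with more than $r$ factors from the $G_j$ is zero. Thus $D'=FH$ is an $\N$-graded algebra of operators on $V$ which is finitely generated as a left $F$-module.

The map $F_1\otimes V\to V$ is injective, and hence so is $F_1\otimes D'\to D'$. Therefore $D'$ is free of finite rank over $F$. The same is true of $V_{\ge1}$.

The formula $\sum_aa\otimes g_{j,a}$ makes $M=\bigoplus_jA\otimes e_jD'(-jw)$ a complex of $A$-$D'$-bimodules. Its differential squares to zero because $D'$ acts faithfully on $V$. The complex $P'=M\otimes_{D'}V_{\ge1}$ has terms $A\otimes(KS^j)_{>jw}$, so it is a subcomplex as in (3).

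Let $\Lambda$ be the finite-dimensional algebra, placed in internal degree 0, whose right modules are the complexes of vector spaces in degrees $0,\dots,r$. It has finite global dimension. Its simple left module $S_0$ satisfies $C\Lt_\Lambda S_0\cong C$ for every such complex $C$. Put $D=D'\otimes\Lambda$ and $U=V_{\ge1}\otimes S_0$, and regard $M$ as an ordinary $A$-$D$-bimodule. Then (3) holds. The filtration by $j$ shows that $M$ has a finite resolution by finitely generated projective bimodules, which gives (2).

Finally, $D$ is free of finite rank over $F$. If a $D$-module is $\infty$-finite over $F$, then it is finitely generated over $D$, and its first syzygy is again $\infty$-finite over $F$. So it is $\infty$-finite over $D$. This proves (1).
\end{proof}

The map $\pi$ induces an $A$-linear pairing $\langle\ ,\ \rangle:M\otimes_DU=H_0(P')\to A_+$. Define
$$R=\begin{pmatrix}A&M\\U\otimes A&D\oplus(U\otimes M)\end{pmatrix}.$$
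To multiply, concatenate tensors and then apply the module actions, or the pairing when $M$ is followed by $U$. For example, $(u\otimes x)(u'\otimes x')=u\otimes\langle x,u'\rangle x'$. This is a locally finite $\N$-graded associative algebra. Let $e$ be the upper left idempotent and let $f=1-e$.

\begin{prop}\label{step}
Every finite-dimensional $R$-module is $(m+1)$-finite.
\end{prop}

\begin{proof}
The algebra $R_0$ is triangular. So the simple modules are the simple modules of $D=R/ReR$ and one module $K$ at $e$. The module $Re=A\oplus(U\otimes A)$ is free over $A$ on the right, and there is an exact sequence of $R$-$D$-bimodules
$$0\to Re\otimes_AM\to Rf\to D\to0.$$
For a $D$-module $Y$ this gives a triangle
\begin{equation}\label{tri2}
Re\otimes_A(M\Lt_DY)\to Rf\Lt_DY\to Y.
\end{equation}
If $Y$ is simple, the first two terms are $\infty$-finite by Lemma \ref{D}. Hence so is $Y$.

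Let $J$ be the kernel of $Re\to K$. There is an exact sequence
$$0\to Re\otimes_AA_+\to J\to U\to0.$$
The map $b\otimes u\mapsto b(u\otimes1)$ sends \eqref{tri2}, for $Y=U$, to this sequence. It is $Re\otimes\pi$ on the first terms and the identity on the third. Therefore
$$\cone(Rf\Lt_DU\to J)\simeq Re\otimes_A\cone(P'\to A_+).$$
The right side is $m$-finite by Lemmas \ref{P}(2) and \ref{D}(3). Since $Rf\Lt_DU$ is $\infty$-finite, $J$ is $m$-finite. Thus $K$ is $(m+1)$-finite.
\end{proof}

It remains to return to connected algebras and to make the resolution linear.

\begin{lemma}\label{conn}
Let $R$ be any locally finite $\N$-graded algebra, and let $R'=K\oplus R_{\ge1}$. If $R_{\ge1}$ is $(n-1)$-finite over $R$, then $R'$ has type $FP_n$. Suppose moreover that $R_{\ge1}$ has a projective resolution whose terms in homological degrees $<n$ are generated in degree 1. Then $\Tor^{R'}_p(K,K)$ lies in degree $p$ for all $p\le n$.
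\end{lemma}

\begin{proof}
Suppose $K$ is $j$-finite over $R'$, where $j<n$. Since $R/R'$ is a finite sum of copies of $K$, the module $R$ is $j$-finite over $R'$. Resolving $R_{\ge1}=R'_+$ by projective $R$-modules shows that it too is $j$-finite over $R'$. So $K$ is $(j+1)$-finite.

The same induction proves the second statement. Suppose $\Tor_p^{R'}(K,K)$ lies in degrees $\le p$ for $p\le j$. Then so does $\Tor_p^{R'}(K,R)$. Hence $\Tor_j^{R'}(K,R'_+)=\Tor_{j+1}^{R'}(K,K)$ lies in degrees $\le j+1$. The opposite bound holds for every connected algebra.
\end{proof}

The final step is a variant of Backelin's Veronese argument \cite{Ba}, using quasi-Veronese algebras \cite{Mo}.

\begin{proof}[Proof of Theorem \ref{T3}]
The algebra $A$ is defined over a finite subfield, and the conclusion is preserved by extension of scalars. So we may assume $K$ is finite. Proposition \ref{step} and Lemma \ref{conn} embed any algebra of type $FP_n$, with $n\ge2$, in one of type $FP_{n+1}$. Hence $A$ is a graded subalgebra of a $K$-algebra $A'$ of type $FP_m$.

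Let $A''=A'[z_0,z_1]$, with central variables of degree 1. The second variable is needed only in Section 6. Choose $d\ge1$ such that $\Tor_p^{A''}(K,K)$ lies in degrees $\le d$ for $p\le m$. Define a graded matrix algebra $R$ by
$$R_n=(A''_{nd+i-j})_{0\le i,j<d}.$$
Grouping degrees into blocks of length $d$ is an exact functor from $A''$-modules to $R$-modules. It sends $\bigoplus_{0\le j<d}A''(-j)$ to $R$, and the part of this module in degrees $\ge d$ to $R_{\ge1}$.

The quotient of $A''(-j)$ by $A''(-j)_{\ge d}$ lies in degrees $<d$. So in homological degrees $<m$, the minimal resolution of $A''(-j)_{\ge d}$ has finitely many generators, all in degrees between $d$ and $2d-1$. Thus Lemma \ref{conn} applies, and $Q=K\oplus R_{\ge1}$ has the required vanishing. It is quadratic because $m\ge2$. Embed $A$ in $Q$ by placing $az_0^{(d-1)n}$ in the $(0,0)$ entry, for $a\in A_n$ and $n>0$.
\end{proof}

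\section{Yoneda Algebras of Finite-Dimensional Algebras}

In this section we apply Theorem \ref{T3} on the Koszul dual side and prove Theorem \ref{T2}. We write $Q^!$ for the quadratic dual of $Q$. For $\ell=2$ the following lemma is close to the work of L\"ofwall \cite{Lo} and Roos \cite{Ro}. For factors of Koszul algebras, compare \cite{CoS}.

\begin{lemma}\label{dual}
Let $\ell\ge2$, and let $Q$ be a quadratic algebra with $E^{p,q}(Q)=0$ for $p\le\ell+1$ and $q\ne p$. Then $C=Q^!/Q^!_{>\ell}$ is a $\K_2$-algebra.
\end{lemma}

\begin{proof}
Let $\mathcal E=T(C_+^*)$ be the cobar construction, with cohomology $E=E(C)$. Killing $C_{\ge2}^*$ and its image under the differential gives a surjection $\mathcal E\to Q$. Let $J$ be its kernel. Since $E^1=Q_1$, the map $E\to Q$ is onto, with kernel $H(J)$.

For a right differential graded $\mathcal E$-module $X$, let $\overline X=X\otimes C^*$ be the twisted tensor product. It computes $X\Lt_{\mathcal E}K$. It is a $C^*$-comodule, and the twisted tensor product $\overline X\otimes\mathcal E$ is quasi-isomorphic to $X$.

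The complex $\overline Q$ is the Koszul complex of $Q$, cut off after the term $Q\otimes C_\ell^*$. By hypothesis its homology is $K\oplus Z$, where $Z\subset Q\otimes C_\ell^*$ is a left $Q$-module generated by elements of $Q_1\otimes C_\ell^*$. Since $\overline{\mathcal E}\simeq K$, we have $H(\overline J)\cong Z[-1]$ as left $E$-modules, and $\overline J[1]\simeq\overline Q/K$ as comodules.

The quotient $Q\otimes C_\ell^*$ of $\overline Q/K$ has zero differential and trivial coaction. A homogeneous linear retraction of it onto $Z$ therefore gives a quasi-isomorphism from $\overline Q/K$ to the trivial comodule $Z$. Hence $J\simeq Z[-1]\otimes\mathcal E$ as right modules. It follows that the natural left $E$-linear map
$$H(J)\otimes_EK\longrightarrow H(\overline J)=Z[-1]$$
is bijective. So $H(J)$ is generated as an $E$-bimodule in cohomological degree 2, and $E$ is generated by $E^1$ and $E^2$.
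\end{proof}

The diagonal subalgebra $\bigoplus E^{p,p}(C)$ is $Q$ (see \cite{PP}). Taking $\ell=2$ and applying Theorem \ref{T3}, we obtain a consequence for algebras with the same degrees of relations as the examples of \cite{CG}.

\begin{cor}
Let $K$ be algebraic over a finite field. Every finitely presented $K$-algebra is a graded subalgebra of $E(C)$ for some $\K_2$-algebra $C$ with $C_3=0$.
\end{cor}

\begin{proof}[Proof of Theorem \ref{T2}]
Choose $\ell\ge2$ with $A_{>\ell}=0$. Let $\mu:A_+\otimes A_+\to A_+$ be multiplication, and put
$$Q^A=T(A_+^*)/(\im\mu^*).$$
Graded by tensor length, this is a quadratic algebra. It has a second grading, called \emph{weight}, which comes from the grading of $A$.

The space $(Q^A_n)^*$ consists of the elements of $A_+^{\otimes n}$ which are annihilated by $\mu$ in every pair of adjacent positions. These are cycles in the bar complex. We claim they span $\Tor_n^A(K,K)$. Let $A\otimes T_\bullet$ be the minimal resolution of $K$. Iterating the maps $T_n\to A_+\otimes T_{n-1}$ gives maps $T_n\to A_+^{\otimes n}$. They land in $(Q^A_n)^*$ because $d^2=0$. Up to sign they define a map from the minimal resolution to the bar resolution which lifts the identity of $K$. This proves the claim.

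Apply Theorem \ref{T3} to $Q^A$ with $m=\ell+1$, taking $d\ge\ell$ in its proof. Define the weight on the resulting algebra $Q$ to be the sum of the degree and the degree in $z_1$. Modify the embedding so that an element $a$ of length $n>0$ and weight $s$ maps to $az_0^{dn-s}z_1^{s-n}$. We have $n\le s\le\ell n$, so this is an embedding $Q^A\to Q$ preserving both gradings.

Let $C=Q^!/Q^!_{>\ell}$, truncated by length and then graded by weight. The map $Q_1^*\to A_+$ dual to the embedding carries the relations of $Q^!$ into $\ker\mu$. Since $A_+^{\ell+1}=0$, it defines a graded homomorphism $C\to A$. The elements of $Q_n^*$ are bar cycles for $C$. They map onto $(Q^A_n)^*$, because $Q^A_n\to Q_n$ is injective. So $\Tor^C(K,K)\to\Tor^A(K,K)$ is onto, and $C$ covers $A$.

By Lemma \ref{dual}, $E(C)$ is finitely generated. Factor $C\to A$ through the algebra $\widehat C$ of Lemma \ref{spell}. Then $\widehat C$ covers $A$ and is generated in degree 1. The nonunital algebra $E^{\ge2}(\widehat C)\cong E^{\ge2}(C)$ is generated by words of bounded length in the generators of $E(C)$. Hence $E(\widehat C)$ is finitely generated.

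Theorem \ref{T1} now provides a $\K_2$-algebra $B$ which covers $\widehat C$, and therefore covers $A$. By Lemma \ref{strict}, every canonical structure on $E(A)$ extends to $E(B)$.
\end{proof}

\end{document}
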